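\documentclass[12pt]{amsart}
\usepackage{times}
\usepackage{amsfonts, amsmath, amssymb, amsthm, mathtools}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ft}{\mathbb{F}_2}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\emp}{\varnothing}

\title{Ternary holes and the topology of independence complexes of hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jinha Kim proved that the independence complex of a hypergraph with no Berge cycle of length divisible by $3$ has total Betti number at most $1$, and asked whether it is contractible or homotopy equivalent to a sphere. We prove this under a much weaker hypothesis: it suffices to forbid certain chordless cycles, which we call ternary holes. The hypothesis is also necessary if the conclusion is required for all partial traces of the hypergraph. For graphs, this characterization is the Kalai--Meshulam conjecture in its homotopy form. We also show that the contractible complexes which occur are collapsible, and that forbidding only induced Berge cycles is not enough. The main tool is a structure theorem for minimal counterexamples, whose proof uses Steenrod squares. Finally, we construct graphs with at most $k$ disjoint cycles and total Betti number $2^{\Omega(k\log k)}$. This matches upper bounds of Engstr\"om and Kim and confirms a prediction of Engstr\"om.
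\end{abstract}

\maketitle

\section{Introduction}
All graphs, hypergraphs and complexes in this paper are finite. The \textit{independence complex} $I(G)$ of a graph $G$ consists of the vertex sets that contain no edge. The \textit{total Betti number} $\beta(X)$ of a complex $X$ is the sum of its reduced rational Betti numbers.

Kozlov~\cite{Koz99} found that the independence complex of a cycle is a wedge of two spheres, up to homotopy, when the length is divisible by $3$, and a single sphere otherwise. Kalai and Meshulam conjectured that such cycles are the only source of complexity. More precisely, suppose that $G$ has no induced cycle of length divisible by $3$. Chudnovsky, Scott, Seymour and Spirkl~\cite{CSSS20} proved that the reduced Euler characteristic satisfies $|\tilde\chi(I(G))|\le 1$, and Zhang and Wu~\cite{ZW} proved that $\beta(I(G))\le 1$. Kim~\cite{Kim22} then showed that $I(G)$ is contractible or homotopy equivalent to a sphere, as conjectured by Engstr\"om~\cite{Eng20}.

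Recently Kim~\cite{Kim24} proved that $\beta(I(H))\le 1$ for every hypergraph $H$ with no Berge cycle of length divisible by $3$. Since \textit{all} such cycles are forbidden, this does not contain the theorem for graphs; it does not apply to $K_{3,3}$, for instance. We determine which cycles really have to be forbidden, and obtain a common strengthening of these results.

\subsection{Basic terminology about hypergraphs}
A \textit{hypergraph} $H$ on $V$ is a family of nonempty subsets of $V$, called \textit{edges}. We allow singleton edges, and one edge may contain another. A set is \textit{independent} if it contains no edge, and $I(H)$ is the complex of independent sets. We regard $\{\emp\}$ as the sphere $\mathbb{S}^{-1}$.

A \textit{Berge cycle} of length $k\ge3$ is a sequence $C=v_0e_0v_1e_1\cdots v_{k-1}e_{k-1}$ of distinct vertices and distinct edges with $v_i,v_{i+1}\in e_i$, indices being taken modulo $k$. Put $V(C)=\{v_0,\ldots,v_{k-1}\}$.
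\begin{itemize}
\item $C$ is \textit{strong} if $e_i\cap V(C)=\{v_i,v_{i+1}\}$ for all $i$. Following \cite{Kim24}, it is \textit{induced} if it is strong and no edge contains two non-consecutive vertices of $C$.
\item Suppose that $3$ divides $k$, and split $V(C)$ into three \textit{residue classes} according to the index modulo $3$. A \textit{chord} of $C$ is an edge $f\subset V(C)$ that contains no two consecutive vertices and misses at least one residue class.
\item A \textit{ternary hole} is a strong Berge cycle of length divisible by $3$ that has no chord.
\end{itemize}
In a graph, the ternary holes are exactly the induced cycles of length divisible by $3$.

For $W\subset V$, let $H[W]=\{e\in H: e\subset W\}$. A \textit{partial trace} of $H$ is a hypergraph $H'$ on some $W\subset V$ such that
\[H[W]\subset H'\subset\{e\cap W: e\in H,\ e\cap W\ne\emp\}.\]
Thus the edges inside $W$ are kept, and each other edge is either discarded or cut down to $W$. A partial trace of a graph is an induced subgraph with some singleton edges added, so its independence complex is that of an induced subgraph.

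\subsection{The Kalai--Meshulam theorem for hypergraphs}
A complex is \textit{nonevasive} if it is a point, or if it has a vertex whose link and deletion are both nonevasive. Nonevasive complexes are collapsible~\cite{KSS}. Our main result is the following.

\begin{theorem}\label{thm:main}
For a hypergraph $H$, the following are equivalent.
\begin{enumerate}
\item $H$ has no ternary hole.
\item For every partial trace $H'$ of $H$, the complex $I(H')$ is nonevasive or homotopy equivalent to a sphere.
\item $\beta(I(H'))\le1$ for every partial trace $H'$ of $H$.
\item $|\tilde\chi(I(H'))|\le1$ for every partial trace $H'$ of $H$.
\end{enumerate}
\end{theorem}

For graphs this contains the theorems of \cite{CSSS20,ZW,Kim22}, none of which is used in the proof, and it strengthens ``contractible'' to ``nonevasive''. The next special case improves \cite[Theorem~1.1]{Kim24} in both hypothesis and conclusion, and answers \cite[Question~5.5]{Kim24}.

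\begin{corollary}
If a hypergraph $H$ has no strong Berge cycle of length divisible by $3$, then $I(H)$ is collapsible or homotopy equivalent to a sphere.
\end{corollary}

One might expect that it is enough to forbid induced Berge cycles. This is false, and the counterexample explains the role of the residue classes in the definition of a chord.

\begin{proposition}\label{prop:example}
Let $H$ be the $12$-cycle on $v_0,\ldots,v_{11}$ together with the edge $\{v_0,v_4,v_8\}$. Then every induced Berge cycle of $H$ has length $5$, but $\beta(I(H))\ge2$.
\end{proposition}

\subsection{Critical complexes}
For a complex $X$, let $b(X)$ be the total dimension of its reduced homology over $\Ft$. We call $X$ \textit{acyclic} if $b(X)=0$. A \textit{minor} of $X$ is a complex obtained by taking links and deletions of vertices. We say that a complex $X$ on $V$, where $|V|\ge2$, is \textit{critical} if every proper minor has $b\le1$, and neither the link nor the deletion of any $v\in V$ is acyclic. We say that $X$ is \textit{$\Sq$-trivial} if the Steenrod squares $\Sq^j$, $j>0$, all vanish on $\tilde H^*(X;\Ft)$.

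\begin{theorem}[Three face theorem]\label{thm:three}
Let $X$ be a critical, $\Sq$-trivial complex on $V$. Then $b(X)=2$, and $V$ is the union of three faces $Q_0,Q_1,Q_2$ such that no two of them cover $V$, and the subcomplex induced on each $V\setminus Q_i$ is not acyclic.
\end{theorem}

The plan of splitting a minimal counterexample into three classes and then taking a shortest directed cycle is due to Zhang and Wu~\cite{ZW}, who were inspired by \cite{CSSS20}. For graphs, they show that the two homology classes of a minimal counterexample lie in the same dimension. This fails for hypergraphs: the edges $\{1,2,3\}$, $\{1,4\}$, $\{2,4\}$, $\{3,4\}$ give a critical complex that is the disjoint union of a circle and a point. Most of our work goes into the case of different dimensions.

Faridi and Holleben~\cite{FH} call a complex \textit{$\mathbb{K}$-spherical} if it and all its minors have total Betti number at most $1$ over the field $\mathbb{K}$. Over $\Ft$, this homological condition turns out to have a strong combinatorial consequence.

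\begin{theorem}\label{thm:spherical}
A nonvoid $\Ft$-spherical complex is nonevasive or homotopy equivalent to a sphere. In particular, an $\Ft$-spherical complex is spherical over every field.
\end{theorem}

\subsection{Boundedly many disjoint cycles}
Kim~\cite[Section~5.2]{Kim24} proved that $\beta(I(H))\le2^{O(k\log k)}$ if $H$ has at most $k$ disjoint Berge cycles of length divisible by $3$, and noted the lower bound $2^k$. Earlier, Engstr\"om~\cite{Eng14} had proved an upper bound of the same form for graphs with at most $k$ vertex-disjoint cycles. He gave the lower bound $4^k$, and predicted that a random construction would show $k\log k$ to be the correct exponent. We show that both upper bounds are optimal up to the constant in the exponent.

\begin{theorem}\label{thm:lower}
There is $c>0$ such that, for every sufficiently large $k$, some graph $G$ with at most $k$ vertex-disjoint cycles satisfies $\beta(I(G))\ge2^{ck\log k}$.
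\end{theorem}

\subsection*{Organization}
Section~\ref{sec:pre} collects the topological tools. Theorems~\ref{thm:three} and~\ref{thm:spherical} are proved in Section~\ref{sec:three}. Theorem~\ref{thm:main} and Proposition~\ref{prop:example} are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:lower} in Section~\ref{sec:lower}.

\section{Preliminary}\label{sec:pre}
We refer to \cite{Hat} for standard algebraic topology. A \textit{complex} on $V$ is a family of subsets of $V$ closed under taking subsets. Singletons need not be faces. The \textit{void} complex has no faces and is acyclic. A \textit{missing face} is a minimal non-face, and $X[W]$ is the subcomplex induced on $W$. Homology and cohomology are reduced and have coefficients in $\Ft$ unless stated otherwise. We write $S+v$ and $S-v$ for $S\cup\{v\}$ and $S\setminus\{v\}$, and omit braces around singletons.

\subsection{Minors}
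For disjoint $S,T\subset V$, define the minor
\[X(S|T)=\{\sigma\subset V\setminus(S\cup T):\sigma\cup S\in X\}.\]
It is a complex on $V\setminus(S\cup T)$, and it is \textit{proper} if $S\cup T\ne\emp$. Put
\[b(S|T)=b(X(S|T))\qquad\text{and}\qquad \HH_j(S|T)=\tilde H_{j-|S|-1}(X(S|T)).\]
So $\HH(S|T)$ is the homology of the chain complex spanned by the faces of $X$ that contain $S$ and avoid $T$, graded by cardinality. We call $(S|T)$ \textit{live} if $b(S|T)\neq0$. If $b(S|T)=1$, the \textit{degree} of $(S|T)$ is the integer $j$ with $\HH_j(S|T)\ne0$.

For $v\notin S\cup T$, separating the faces according to whether they contain $v$ gives the exact sequence
\begin{equation}\label{eq:les}
\cdots\to\HH_j(S|T+v)\to\HH_j(S|T)\to\HH_j(S+v|T)\to\HH_{j-1}(S|T+v)\to\cdots.
\end{equation}
The last map is induced by the inclusion $X(S+v|T)\subset X(S|T+v)$. In an exact sequence of this shape, the three total dimensions have an even sum, and each is at most the sum of the other two. This gives the following rule, which also appears in \cite{ZW,Kim22,FH}.

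\begin{lemma}\label{lem:triangle}
Suppose that $b(S|T+v)$, $b(S|T)$ and $b(S+v|T)$ are all at most $1$. Then either none of the three pairs is live, or exactly two are live and the map between them in \eqref{eq:les} is an isomorphism.
\end{lemma}

The number $b(S|T)$ has the same parity as the number of faces that contain $S$ and avoid $T$. Hence, modulo $2$, it is additive under splitting at a vertex, and inclusion--exclusion gives
\begin{equation}\label{eq:parity}
b(S|T)\equiv\sum_{T'\subset T}b(S\cup T'|\emp)\equiv\sum_{S'\subset S}b(\emp|T\cup S')\pmod 2.
\end{equation}

For lower bounds we use a standard observation; see \cite{Ada13} for its use in independence complexes. It holds because a maximal face never occurs in a boundary.

\begin{lemma}\label{lem:facets}
Let $z_1,\ldots,z_t$ be cycles of $X$ over a field, and let $\sigma_1,\ldots,\sigma_t$ be maximal faces of $X$. If $\sigma_i$ occurs in $z_j$ exactly when $i=j$, then the homology classes of $z_1,\ldots,z_t$ are linearly independent.
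\end{lemma}

\subsection{Duality and Steenrod squares}
The \textit{Alexander dual} of a complex $X$ on $V$ is the complex $X^*=\{\sigma\subset V:V\setminus\sigma\notin X\}$. It satisfies $X^{**}=X$ and $X^*(S|T)=X(T|S)^*$. We use four classical facts.

\begin{proposition}\label{prop:facts}
\leavevmode
\begin{enumerate}[(a)]
\item If $V\ne\emp$, then $\tilde H_i(X)\cong\tilde H^{|V|-i-3}(X^*)$ for all $i$.
\item $X$ is $\Sq$-trivial if and only if $X^*$ is $\Sq$-trivial.
\item If $b(Z)=1$, then the (co)homology of the join $K*Z$ is that of $K$, shifted by an amount depending only on $Z$. The isomorphism is natural in $K$ and commutes with Steenrod squares.
\item Let $L\ne\{\emp\}$ be a nonvoid complex in which the link of every nonempty face $S$ has the homology of $\mathbb{S}^{m-|S|}$. We call $L$ a \emph{homology $m$-manifold}. If $m\ge1$, then each component of $L$ has one-dimensional $m$-th homology and satisfies Poincar\'e duality; in particular its cup product pairing is nondegenerate.
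\end{enumerate}
\end{proposition}

Part (a) is Alexander duality~\cite{BT}. For (b), apart from degenerate cases in which $b(X)\le1$, the complex $X^*$ is homeomorphic to a deformation retract of the complement of $X$ in the boundary of the simplex on $V$. So $X$ and $X^*$ are Spanier--Whitehead dual. Under this duality $\Sq^j$ corresponds to the transpose of its conjugate, which is a sum of composites of squares of positive degree; see \cite{Thom} or the introduction of \cite{GM}. Part (c) follows from the K\"unneth and Cartan formulas. For (d), see \cite[Chapter~V]{Bre}.

The next lemma rests on the familiar fact that a manifold with the Betti numbers of a projective plane has a nonzero cup square, as in \cite{EK}.

\begin{lemma}\label{lem:EK}
Let $K$ be a nonvoid complex on $F$ that has a non-face other than $F$. Suppose there is an integer $d$ such that $K[N]$ has the homology of $\mathbb{S}^d$ for every non-face $N\subsetneq F$. Then $K^*$ is a homology $m$-manifold with $m=|F|-d-3$, and the following hold.
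\begin{enumerate}[(a)]
\item If $m\ge1$, then $b(K)\ge1$. If moreover $b(K)=2$, then $\tilde H^d(K)$ is one-dimensional and some $\Sq^j$ with $j>0$ is nonzero on it.
\item If $m=0$ and $b(K)=2$, then $K$ has exactly three missing faces, and the homology classes of their boundaries sum to zero.
\end{enumerate}
\end{lemma}
\begin{proof}
The nonempty faces of $K^*$ are the sets $S=F\setminus N$, where $N\subsetneq F$ is a non-face of $K$. The link of $S$ in $K^*$ is $K[N]^*$, which has the homology of a sphere of dimension $|N|-d-3=m-|S|$. So $K^*$ is a homology $m$-manifold.

Let $m\ge1$. Then $b(K)=b(K^*)\ge1$. Suppose that $b(K^*)=2$. Two components would give $b(K^*)\ge3$, so $K^*$ is connected. Its reduced cohomology is spanned by the top class and a class $y$ of some dimension $j$ with $0<j<m$. Poincar\'e duality forces $m=2j$ and $\Sq^jy=y^2\ne0$. Hence $K$ is not $\Sq$-trivial. The two classes of $K$ have dimensions $d$ and $d+j$, and (a) follows.

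In (b), the complex $K^*$ consists of three points. So $K$ has three missing faces, each of the form $F-u$, and the other sets $F-u$ are faces. Now use $\sum_{u\in F}\partial(F-u)=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:three}: three face theorem}\label{sec:three}
Let $X$ be a critical complex on $V$. It is neither void nor the full simplex, and $b(X)\in\{0,2\}$ by \eqref{eq:les}. The dual $X^*$ is critical as well. Lemma~\ref{lem:triangle} applies whenever $S\cup T\neq\emp$.

We call a nonempty set $Q\subset V$ \textit{coherent} if, among the pairs $(S|Q\setminus S)$ with $S\subset Q$, the live ones are exactly $(\emp|Q)$ and $(Q|\emp)$. The empty set is coherent by convention. We will use the following properties.
\begin{itemize}
\item Singletons are coherent. By additivity modulo $2$, subsets of coherent sets are coherent.
\item A nonempty coherent set $Q$ is a face of $X$, and $X[V\setminus Q]$ is not acyclic.
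\item If $Q$ is coherent and $\emp\ne Q'\subset Q$, then the maps $\HH(\emp|Q)\to\HH(\emp|Q')$ and $\HH(Q'|\emp)\to\HH(Q|\emp)$ are isomorphisms, by repeated use of Lemma~\ref{lem:triangle}.
\end{itemize}
Our goal is to cover $V$ by three coherent sets.

For $v\in V$, let $L_v$ be the image of $\HH(\emp|v)\to\HH(\emp|\emp)$, which is also the kernel of $\HH(\emp|\emp)\to\HH(v|\emp)$. We put $u$ and $v$ in the same \textit{class} if $L_u=L_v$. The first lemma adapts arguments of \cite{ZW}.

\begin{lemma}\label{lem:classes}
Any two vertices of a class form a coherent set. Hence the degrees $p$ of $(\emp|v)$ and $q$ of $(v|\emp)$ depend only on the class of $v$. Furthermore:
\begin{enumerate}[(a)]
\item If $b(X)=0$, there is only one class.
\item If $b(X)=2$, then either there are at most three classes and all have $p=q$, or there are at most two classes and at most one has $p<q$.
\item Every class with $p\ge q$ is coherent.
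\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:triangle}, the set $\{u,v\}$ is coherent unless $(u|v)$ is live. If $(u|v)$ is live, then the composite
\[\HH(\emp|v)\to\HH(u|v)\to\HH(u|\emp)\]
is an isomorphism. This map also factors through $\HH(\emp|\emp)$, so $L_v\ne L_u$. This proves the first assertion.

Part (a) is clear. If $b(X)=2$, then $L_v$ is a homogeneous line of degree $p$ in a graded plane over $\Ft$, and the quotient has degree $q$. Such a plane has three homogeneous lines if it is concentrated in one degree, and two otherwise. This gives (b).

For (c), suppose that a class has a minimal non-coherent subset $U$, so that $|U|\ge3$. For $S\subset U$, define $\lambda(S)\in\Ft$ to be $b(S|U\setminus S)+1$ if $S\in\{\emp,U\}$, and $b(S|U\setminus S)$ otherwise. Since $U-u$ is coherent, additivity gives $\lambda(S)=\lambda(S+u)$ for all $u\in U\setminus S$. So $\lambda$ is constant, and its value is $1$ because $U$ is not coherent. Thus $(S|U\setminus S)$ is live exactly when $\emp\ne S\ne U$.

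By Lemma~\ref{lem:triangle}, the pair $(u|U-u)$ has the degree $p$ of $(\emp|U-u)$, and $(U-u|u)$ has the degree $q$ of $(U-u|\emp)$. By the same lemma, adding a vertex to $S$ raises the degree by $1$ when both pairs are live. Therefore $q=p+|U|-2>p$.
\end{proof}

It remains to deal with a class that has $p<q$. The next lemma is the main step.

\begin{lemma}\label{lem:key}
Suppose that $X$ is critical and $\Sq$-trivial. Let $T\subset V$ be a nonempty set in which every two vertices form a coherent set. If $(\emp|T)$ or $(T|\emp)$ is live, then $T$ is coherent.
\end{lemma}
\begin{proof}
Let $T$ be an inclusion-minimal counterexample, so that $|T|\ge3$. We may assume that $(\emp|T)$ is live. Indeed, this is automatic if $T=V$. If $T\ne V$, then for disjoint $S,S'\subset T$ the pair $(S|S')$ is live for $X^*$ exactly when $(S'|S)$ is live for $X$. So by Proposition~\ref{prop:facts}(a),(b) we may replace $X$ by $X^*$ if necessary.

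Define a complex on $T$ by
\[M=\{F\subset T: T\setminus F\text{ is not coherent}\}.\]
Its dual $M^*$ is the complex of coherent subsets of $T$. Note that $\emp\in M$, and that $T-u\notin M$ for all $u\in T$. In the rest of the proof, ``non-face'' and ``missing face'' refer to $M$. For $F\subset T$, put
\[X_F=X(F|T\setminus F),\qquad X^F=X(\emp|T\setminus F),\qquad Y^F=\{\sigma\in X^F:\sigma\cap T\in M\}.\]
We call $F$ \textit{live} if $X_F$ is not acyclic. By assumption, $\emp$ is live.

\begin{claim}\label{claim:live}
Every face of $M$ is live, and no missing face is live.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:live}]
Let $\emp\ne F\subsetneq T$. By the minimality of $T$, we have $b(X^F)=0$ if $F\in M$, and $b(X^F)=1$ otherwise. Also, $b(X^F)$ has the parity of the number of live subsets of $F$. Since $F$ has an odd number of proper subsets, both assertions follow by induction on $|F|$.
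\renewcommand{\qedsymbol}{$\blacksquare$}
\end{proof}

\begin{claim}\label{claim:join}
For every $F\subset T$, the following hold.
\begin{enumerate}[(i)]
\item The inclusion $Y^F\subset M[F]*X_\emp$ is a homology isomorphism.
\item If $F$ contains $t$ live non-faces, where $t\le1$, then $H_*(X^F,Y^F)$ has dimension $t$.
\end{enumerate}
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:join}]
If $u\in E\in M$, then $E$ and $E-u$ are both live. So $X_E\subset X_{E-u}$ is a homology isomorphism by Lemma~\ref{lem:triangle}. It follows that $X_E\subset X_\emp$ is a homology isomorphism for every $E\in M$.

Filter the chain complexes by $|\sigma\cap T|$. In (i), the induced map of associated graded complexes is, up to shifts, the direct sum of the inclusions $X_E\subset X_\emp$ over $E\in M[F]$. In (ii), the associated graded complex is the direct sum of the shifted chain complexes of $X_E$ over the non-faces $E\subset F$. Both statements follow.
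\renewcommand{\qedsymbol}{$\blacksquare$}
\end{proof}

By (i) and Proposition~\ref{prop:facts}(c), we may identify the (co)homology of $Y^F$ with that of $M[F]$, up to a fixed shift. The identification respects Steenrod squares and is natural in $F$.

If there is a live non-face other than $T$, let $F$ be a minimal one. Otherwise let $F=T$. Put $K=M[F]$. By Claim~\ref{claim:live}, $F$ is not a missing face, so it properly contains a non-face. For every non-face $N\subsetneq F$, Claim~\ref{claim:join}(ii) shows that $Y^N\subset X^N$ is a homology isomorphism. The set $T\setminus N$ is nonempty and coherent, so $X^N$ has the homology of a sphere. The dimension of this sphere does not depend on $N$, because the pairs $(\emp|v)$ with $v\in T$ all have the same degree. Hence Lemma~\ref{lem:EK} applies to $K$. Let $d$ and $m$ be as in that lemma.

\smallskip
\noindent\textit{Case 1: $F\ne T$.} Here $T\setminus F$ is nonempty and coherent, so $b(X^F)=1$. Consider the map
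\[\pi:\tilde H_*(K)\cong\tilde H_*(Y^F)\to\tilde H_*(X^F)\cong\Ft.\]
For each non-face $N\subsetneq F$, the inclusions $Y^N\subset X^N\subset X^F$ are homology isomorphisms. So $\pi$ is nonzero on the image of $\tilde H_d(K[N])$. In particular $\pi$ is onto, and Claim~\ref{claim:join}(ii) with $t=1$ gives $b(K)=2$.

If $m=0$, then $\pi$ takes the value $1$ on the boundary of each of the three missing faces of $K$. This contradicts Lemma~\ref{lem:EK}(b). If $m\ge1$, then $\tilde H^d(K)$ is spanned by the pullback of the generator of $\tilde H^*(X^F)$. All Steenrod squares of positive degree vanish on that generator, since $b(X^F)=1$. This contradicts Lemma~\ref{lem:EK}(a).

\smallskip
\noindent\textit{Case 2: $F=T$.} Now no non-face other than $T$ is live. Suppose first that $T$ is live. For each $u\in T$, the pair $(T|\emp)$ is live and $(T-u|u)$ is not, so $(T-u|\emp)$ is live. By minimality $T-u$ is coherent, that is, $\{u\}\notin M$. Hence $M=\{\emp\}$, and the only live subsets of $T$ are $\emp$ and $T$. This says that $T$ is coherent, a contradiction.

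So no non-face is live, and $Y^T\subset X^T=X$ is a homology isomorphism. Therefore $K=M$ is $\Sq$-trivial, and $b(K)=b(X)\in\{0,2\}$. But $K^*$ contains every pair of vertices of $T$, so $m\ge1$. This contradicts Lemma~\ref{lem:EK}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
We first show that every class $B$ is a union of two coherent sets. Let $Q$ be a maximal coherent subset of $B$, and suppose that $R=B\setminus Q$ is nonempty. By Lemma~\ref{lem:key} and the maximality of $Q$, the pair $(Q\cup R'|\emp)$ with $R'\subset R$ is live only for $R'=\emp$. So \eqref{eq:parity} gives
\[1\equiv b(Q|R)\equiv\sum_{Q'\subset Q}b(\emp|R\cup Q')\pmod2.\]
Thus some pair $(\emp|R\cup Q')$ is live. By Lemma~\ref{lem:key}, the set $R\cup Q'$ is coherent, and hence so is $R$.

Together with Lemma~\ref{lem:classes}, this shows that $V$ is a union of three coherent sets, and of two if $b(X)=0$.

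Finally, suppose that $V=Q\cup Q'$ with $Q$ and $Q'$ coherent. We may take both to be nonempty, allowing $Q=Q'$. Since $Q'$ is a face, $X[V\setminus Q]$ is the full simplex on $V\setminus Q$. It is not acyclic, so $Q=V$. Then $X$ is the full simplex, which is not critical. Hence no two coherent sets cover $V$. It follows that $b(X)=2$, and that the three coherent sets are nonempty and have the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spherical}]
Let $X$ be a nonvoid $\Ft$-spherical complex on $V$. We use induction on $|V|$, the case $|V|\le1$ being clear. Since $b(X)\le1$, the complex $X$ is $\Sq$-trivial, so it is not critical by Theorem~\ref{thm:three}. Hence there is $v\in V$ whose link $L$ or deletion $D$ is acyclic.

If $L$ is void, then $X=D$ and we are done. Otherwise the induction hypothesis applies to both $L$ and $D$. If both are acyclic, then both are nonevasive, and so is $X$. If only $L$ is acyclic, then $L$ is contractible and $X\simeq D$ is a homotopy sphere. If only $D$ is acyclic, then $D$ is contractible and $X\simeq\Sigma L$ is a homotopy sphere. The last assertion follows by applying this to all minors.
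\end{proof}

\begin{remark}\label{rem:RP2}
Let $X$ be the six-vertex triangulation of the real projective plane. Its vertex links are pentagons, that is, copies of $I(C_5)$. Since $X^*=X$, its vertex deletions are the duals of these links. So all proper minors of $X$ are spherical over every field. Thus $X$ is spherical over every field of characteristic other than $2$, although it is neither contractible nor a homotopy sphere. This shows that the characteristic matters in Theorem~\ref{thm:spherical}. The same complex is critical, and the conclusion of Lemma~\ref{lem:key} fails for it with $T=V$. So that lemma needs the hypothesis on Steenrod squares.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}: ternary holes}\label{sec:main}
We begin with a closure property.

\begin{lemma}\label{lem:closed}
Let $H$ be a hypergraph.
\begin{enumerate}[(a)]
\item Every nonvoid minor of $I(H)$ is the independence complex of a partial trace of $H$ on the same ground set as the minor.
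\item If a partial trace of $H$ has a ternary hole, then $H$ has a ternary hole with the same vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
If $S$ is independent, then $I(H)(S|T)$ is the independence complex of the partial trace $\{e\setminus S:e\in H,\ e\cap T=\emp\}$. This proves (a).

For (b), let $H'$ be a partial trace on $W$, and replace each edge of the hole by an edge of $H$ of which it is the trace. The result is a strong Berge cycle of $H$. A chord of this cycle would belong to $H[W]\subset H'$, and so would be a chord of the original hole.
\end{proof}

\begin{proposition}\label{prop:forward}
If $H$ has no ternary hole, then $b(I(H))\le1$.
\end{proposition}
\begin{proof}
Let $H$ be a counterexample whose vertex set $V$ is as small as possible, and put $X=I(H)$. Clearly $|V|\ge2$. By Lemma~\ref{lem:closed}, every proper minor of $X$ has $b\le1$. So \eqref{eq:les} shows that $X$ is critical and $b(X)=2$.

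\begin{claim}\label{claim:Sq}
$X$ is $\Sq$-trivial.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:Sq}]
Fix $v\in V$, and let $e_1,\ldots,e_k$ be the edges containing $v$. None of them is $\{v\}$, since the link of $v$ is not void. For $0\le j\le k$, let $K_j$ be the independence complex of the partial trace
\[H[V-v]\cup\{e_1-v,\ldots,e_j-v\}\]
on $V-v$. Then $K_0\supset K_1\supset\cdots\supset K_k$, where $K_0$ is the deletion of $v$ and $K_k$ is its link. By Lemma~\ref{lem:closed} and the choice of $H$, each $K_j$ is $\Ft$-spherical.

The faces of $K_{j-1}$ that are not in $K_j$ are those containing $e_j-v$. So $H_*(K_{j-1},K_j)$ is a shift of the homology of the minor $K_{j-1}(e_j-v|\emp)$, and has dimension at most $1$. By parity, it vanishes if $b(K_{j-1})=b(K_j)=1$. If no $K_j$ were acyclic, then $K_k\subset K_0$ would be a homology isomorphism, and $X$ would be acyclic. Hence some $K_j$ is acyclic.

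Put $X'=K_j\cup(v*K_k)$. Then $X=K_0\cup X'$ and $K_0\cap X'=K_j$. By the Mayer--Vietoris sequence, the restriction maps give an isomorphism
\[\tilde H^*(X)\cong\tilde H^*(K_0)\oplus\tilde H^*(X').\]
It commutes with Steenrod squares, and both summands are one-dimensional. The claim follows.
\renewcommand{\qedsymbol}{$\blacksquare$}
\end{proof}

Let $Q_0,Q_1,Q_2$ be the independent sets given by Theorem~\ref{thm:three}, with indices taken modulo $3$. Put
\[V_i=V\setminus(Q_{i+1}\cup Q_{i+2})\subset Q_i.\]
These three sets are nonempty and pairwise disjoint. Define a digraph on $V_0\cup V_1\cup V_2$ as follows. For $u\in V_i$ and $w\in V_{i+1}$, there is an arc $u\to w$ if some edge of $H$ that is disjoint from $Q_{i+2}$ contains both $u$ and $w$.

Every $u\in V_i$ has an out-neighbor. Indeed, $X[V\setminus Q_{i+2}]$ is not acyclic, so it is not a cone with apex $u$. Thus $u$ lies in an edge $e$ disjoint from $Q_{i+2}$. Since $Q_i$ is independent, $e$ has a vertex outside $Q_i$, and this vertex belongs to $V_{i+1}$.

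Take a shortest directed cycle $v_0\to v_1\to\cdots\to v_{\ell-1}\to v_0$, labeled so that $v_j\in V_j$. Its length $\ell$ is divisible by $3$. The only arcs among its vertices are the arcs $v_j\to v_{j+1}$, since any other arc would close a shorter directed cycle. Let $e_j$ be an edge that witnesses $v_j\to v_{j+1}$.

The edge $e_j$ avoids $V_{j+2}\subset Q_{j+2}$. If $v_h\in e_j\cap V_j$, then $v_h\to v_{j+1}$, so $v_h=v_j$. If $v_h\in e_j\cap V_{j+1}$, then $v_j\to v_h$, so $v_h=v_{j+1}$. Therefore the edges $e_j$ are distinct, and $C=v_0e_0\cdots v_{\ell-1}e_{\ell-1}$ is a strong Berge cycle.

Suppose that $f$ is a chord of $C$. Then $f\subset V_i\cup V_{i+1}$ for some $i$, so $f$ is disjoint from $Q_{i+2}$. As $V_i$ and $V_{i+1}$ are independent, $f$ contains some $u\in V_i$ and some $w\in V_{i+1}$. Then $u\to w$, so $u$ and $w$ are consecutive on $C$. This is impossible for a chord. Thus $C$ is a ternary hole, a contradiction.
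\end{proof}

The converse comes from two explicit spheres.

\begin{lemma}\label{lem:converse}
Let $C$ be a ternary hole of $H$ with vertices $v_0,\ldots,v_{3m-1}$. Let $H_C$ be the partial trace on $V(C)$ that consists of $H[V(C)]$ and the pairs $\{v_i,v_{i+1}\}$. Then $\tilde H_{m-1}(I(H_C))$ has dimension at least $2$ over every field.
\end{lemma}
\begin{proof}
Let $W_0,W_1,W_2$ be the residue classes of $C$. Since $C$ has no chord, a subset of $W_i\cup W_{i+1}$ is independent in $H_C$ exactly when it contains no two consecutive vertices. So $I(H_C)[W_i\cup W_{i+1}]$ is the boundary of an $m$-dimensional cross-polytope. Let $z_i$ be its fundamental cycle.

Each $W_i$ is a maximal face, because every other vertex is consecutive to one of its vertices. The face $W_0$ occurs in $z_0$ but not in $z_1$, and $W_2$ occurs in $z_1$ but not in $z_0$. Now apply Lemma~\ref{lem:facets}.
\end{proof}

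\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (1), and let $H'$ be a partial trace of $H$. By Lemma~\ref{lem:closed} and Proposition~\ref{prop:forward}, the complex $I(H')$ is $\Ft$-spherical. Theorem~\ref{thm:spherical} then gives (2). The implications (2)$\Rightarrow$(3)$\Rightarrow$(4) are immediate.

Suppose that (1) fails, and let $C$ be a ternary hole of minimum length $3m$. By Lemma~\ref{lem:closed} and Proposition~\ref{prop:forward}, every proper minor of $I(H_C)$ has $b\le1$. Hence $b(I(H_C))\le2$ by \eqref{eq:les}. By Lemma~\ref{lem:converse}, the homology of $I(H_C)$ is two-dimensional and is concentrated in dimension $m-1$. So $|\tilde\chi(I(H_C))|=2$, and (4) fails.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
Let $f=\{v_0,v_4,v_8\}$. The only Berge cycle that does not use $f$ is the $12$-cycle $C$, and $f$ prevents it from being induced. Every other Berge cycle consists of $f$ and a path of length $4$ or $8$ between two vertices of $f$. A path of length $8$ passes through the third vertex of $f$, so the resulting cycle is not strong. Hence all induced Berge cycles have length $5$.

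On the other hand, $f$ meets all three residue classes of $C$. So $C$ is a ternary hole with $H_C=H$, and Lemma~\ref{lem:converse} gives $\beta(I(H))\ge2$.
\end{proof}

\begin{remark}
Partial traces cannot be replaced by minors in Theorem~\ref{thm:main}. The hypergraph with edges $\{i,i+1,i+2\}$, $i\in\mathbb{Z}/5$, has a ternary hole on $\{1,3,4\}$. Its independence complex is isomorphic to $I(C_5)^*$, and so it is spherical. Theorem~\ref{thm:three} restricts the minor-minimal complexes that are not $\Ft$-spherical, but we do not have a list of them.
\end{remark}

\section{Bounds on the total Betti numbers}\label{sec:lower}
In this section we prove Theorem~\ref{thm:lower}. The idea is to obtain homology classes from solutions of a sparse random formula. Planted solutions and frozen variables, which we use below, are standard in the study of random satisfiability; see \cite{AC}.

Put $r=40$, let $n$ be a large even integer, and put $m=2^{r-2}n$. A \textit{clause} $C$ consists of a sign and an $r$-tuple in $[n]^r$. We write $V(C)$ for the set of entries of the tuple. A set $\sigma\subset[n]$ \textit{satisfies} a positive clause $C$ if $V(C)\cap\sigma\ne\emp$, and a negative clause $C$ if $V(C)\not\subset\sigma$.

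A \textit{formula} is a sequence of $m$ clauses, and a \textit{solution} is a set that satisfies all of them. An element $x\in[n]$ is \textit{frozen} in a solution $\sigma$ if $\sigma\triangle\{x\}$ is not a solution. The \textit{incidence graph} of a formula is the bipartite graph that joins each of its $m$ clauses $C$ to the elements of $V(C)$.

\begin{lemma}\label{lem:formula}
There is a constant $c_0$ such that, for all large even $n$, there are a formula, sets $S\subset U\subset[n]$, and a family $\mathcal{S}$ of at least $e^{0.18n}$ solutions with the following properties.
\begin{enumerate}[(i)]
\item The incidence graph has at most $c_0n/\log n$ vertex-disjoint cycles.
\item Every $\sigma\in\mathcal{S}$ has $\sigma\cap U=S$, and all elements of $[n]\setminus U$ are frozen in $\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $\sigma\subset[n]$ with $|\sigma|=n/2$. It is a solution of a uniformly random formula with probability $(1-2^{-r})^m\ge e^{-n/2}$. Condition on this event. The clauses are then independent and uniform among those satisfied by $\sigma$.

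For each $x\in[n]$, at least $r(n/2)^{r-1}$ of the $2n^r$ possible clauses are satisfied by $\sigma$ but not by $\sigma\triangle\{x\}$. So $x$ fails to be frozen with probability at most
\[(1-r2^{-r}/n)^m\le e^{-r/4}=e^{-10}.\]
By Markov's inequality, with probability at least $3/4$, at most $n/1000$ elements are not frozen.

A clause contains two given elements with conditional probability at most $2r^2/n^2$. So the expected number of cycles of length $2\ell$ in the incidence graph is at most $(nm)^\ell(2r^2/n^2)^\ell=\Lambda^\ell$, where $\Lambda=2^{r-1}r^2$. Put $L=\frac12\log_\Lambda n$. The expected number of cycles of length at most $2L$ is at most $2\sqrt n$, so with probability at least $3/4$ there are at most $8\sqrt n$ of them. Every longer cycle uses more than $L$ elements of $[n]$. In this case there are at most $8\sqrt n+n/L$ vertex-disjoint cycles, which gives (i) for a suitable $c_0$.

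Both events hold with conditional probability at least $1/2$. Summing over $\sigma$ and averaging over formulas, we find a formula that satisfies (i) and has at least
\[\tfrac12\binom{n}{n/2}e^{-n/2}\ge e^{0.19n}\]
solutions in which at most $n/1000$ elements are not frozen. To each such solution $\sigma$, assign its set $U$ of non-frozen elements and the set $S=\sigma\cap U$. There are at most $(2000e)^{n/1000}\le e^{0.01n}$ possible pairs $(U,S)$, so one of them occurs at least $e^{0.18n}$ times.
\end{proof}

To pass from hypergraphs to graphs, we use the edge-star expansion of Kim.

\begin{lemma}[{\cite[Lemma~5.1]{Kim24}}]\label{lem:expand}
Let $H$ be a hypergraph whose edges are inclusion-minimal and have size at least $2$, and let $e\in H$. Obtain $H_e$ by deleting $e$ and joining one new vertex to each vertex of $e$ by a new path of length $2$. Then $I(H_e)\simeq\Sigma I(H)$.
\end{lemma}

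\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take the formula, the sets $S\subset U$, and the family $\mathcal{S}$ from Lemma~\ref{lem:formula}. Define a hypergraph $H$ whose vertices are the elements of $[n]$ and one new vertex $y_C$ for each positive clause $C$. Its edges are the sets $V(C)$ for negative $C$, and the pairs $\{x,y_C\}$ for positive $C$ and $x\in V(C)$. Put $X=I(H)(S|U\setminus S)$.

Let $\sigma\in\mathcal{S}$. It is independent in $H$, because it satisfies the negative clauses. No $y_C$ can be added to it, because it satisfies the positive clauses. No $x\in[n]\setminus(U\cup\sigma)$ can be added, because $x$ is frozen and so $\sigma+x$ violates a clause, which must be negative. Therefore $\sigma\setminus U$ is a maximal face of $X$.

Each $x\in\sigma\setminus U$ is also frozen, so there is a positive clause $C_x$ with $V(C_x)\cap\sigma=\{x\}$. For every $A\subset\sigma\setminus U$, the set
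\[(\sigma\setminus A)\cup\{y_{C_x}:x\in A\}\]
is independent in $H$. Hence $X$ contains the boundary of a cross-polytope with antipodal pairs $\{x,y_{C_x}\}$, $x\in\sigma\setminus U$. The only face in its fundamental cycle that lies inside $[n]$ is $\sigma\setminus U$. Lemma~\ref{lem:facets} now gives $\beta(X)\ge|\mathcal{S}|\ge e^{0.18n}$.

Let $H'$ be the hypergraph whose vertices are the singleton faces of $X$ and whose edges are the missing faces of size at least $2$, so that $I(H')=X$. Each edge of $H'$ is either a pair $\{x,y_C\}$ or a set $V(C)\setminus S$ with $C$ negative. Apply Lemma~\ref{lem:expand} to all edges of the second kind, one after another. The result is a graph $G$ with $\beta(I(G))=\beta(X)$. Moreover, $G$ is a subdivision of a subgraph of the incidence graph, so it has at most $c_0n/\log n$ vertex-disjoint cycles.

Given a large $k$, choose the largest even $n$ with $c_0n/\log n\le k$. Then $n=\Omega(k\log k)$, and the theorem follows.
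\end{proof}

\end{document}
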